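# Sorting Evolving Data at Every Rate and Noise Level

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study sorting in the evolving data model, where the true order of $n$ items undergoes $b$ random rank perturbations per comparison. Giakkoupis, Kiwi and Los (2024) proved that Naïve Sort, which repeatedly orders a random adjacent pair, keeps total deviation $O(n)$ and maximum deviation $O(\log n)$. Their theorem needs exact comparisons, constant $b$, and perturbations with zero mean and exponential tails.

We remove these assumptions and determine the total deviation in all parameters. If comparisons err with probability $(1-\varepsilon)/2$ and perturbations have second moment $\sigma^2\ge1$, the long-run expected total deviation of Naïve Sort is $\Theta(n\min\{n,b\sigma^2/\varepsilon\})$. Under exponential tails the upper bound holds with high probability, and the maximum deviation is $O((b/\varepsilon)\log n)$. This answers their question about noisy comparisons. We also determine the best total deviation achievable by any algorithm. For each fixed nonzero perturbation distribution with finite second moment it is $\Theta(n\min\{n,\sqrt b/\varepsilon\})$, and it is attained by comparing random pairs at distance at most $\lceil\sqrt b\rceil$.

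## 1 Introduction

In the *evolving data model* of Anagnostopoulos, Kumar, Mahdian and Upfal [AKMU11], an algorithm maintains a list of $n$ items whose true order keeps changing. It learns about that order only through pairwise comparisons, and each comparison is followed by $b$ random swaps of adjacent ranks. The *deviation* of an item is the distance between its position in the list and its true rank. The aim is to keep the total and the maximum deviation small at all times.

A lower bound of $\Omega(n)$ and an upper bound of $O(n\log\log n)$ on the total deviation were given in [AKMU11]. Besa Vial, Devanny, Eppstein, Goodrich and Johnson [BDEGJ18] obtained $O(n)$ for $b=1$. The strongest result we know of is due to Giakkoupis, Kiwi and Los [GKL24]. They show that *Naïve Sort*, which compares a random adjacent pair and puts it in order, has total deviation $O(n)$ and maximum deviation $O(\log n)$ with high probability, for every constant $b$. In their model, an evolution step moves a random item by $s$ ranks, where $s$ is drawn from a distribution $\mathcal D$ with zero mean and exponential tails. The rate $b$ only has to be respected on average.

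That work leaves several questions. Its analysis does not tolerate comparison errors, and the authors ask what happens in their presence. For growing $b$, it bounds the total deviation of Naïve Sort by $O(bn\log n)$, against a lower bound of $\Omega(bn)$. It also leaves open whether the assumptions on $\mathcal D$ are needed, and whether other algorithms do better when $b$ is large.

**Our Contributions.** We answer these questions. We allow an arbitrary distribution $\mathcal D$ on the integers, and write
$$\sigma^2=\max\{1,\ \mathbb E\min(|s|,n-1)^2\}.$$
Each comparison may be wrong with probability at most $f=(1-\varepsilon)/2$, where $0<\varepsilon\le1$. The actual error probability may depend on the compared items and on the past. All parameters may depend on $n$. We analyze the following algorithm, which is Naïve Sort when $k=1$.

> *$k$-Naïve Sort*: Pick a uniformly random pair of positions $i<j\le i+k$, and swap the two items if the comparison reports that they are out of order.

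**Theorem 1.1.** *Let $1\le k<n$, let evolution steps have average rate at most $b\ge0$, and put*
$$B=\frac1\varepsilon\Big(k+\frac{b\sigma^2}{k}\Big).$$
*Run $k$-Naïve Sort from a list with maximum deviation $\Delta$. The following hold at any step by which $Cn\Delta/(\varepsilon k)$ comparisons have been made.*

1. *For every $\mathcal D$, the expected total deviation is at most $CBn$.*
2. *If $\mathcal D$ is independent of $n$ and has finite second moment, the total deviation is at most $CBn$ with probability $1-o(1)$.*
3. *If $\mathbb E e^{\lambda|s|}\le c_0$ for constants $\lambda,c_0>0$, and $\eta>0$ is any constant, then with probability $1-O(n^{-\eta})$ the total deviation is at most $CBn$ and the maximum deviation is at most $CB\log n$.*

*The constant $C$ is absolute in parts 1 and 2. In part 3 it depends only on $\lambda,c_0,\eta$.*

The main theorem of [GKL24] is the case of part 3 with $k=\varepsilon=1$, constant $b$ and $\mathbb Es=0$.

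For the matching lower bounds we use the *regular model*. There, each comparison is followed by exactly $b\ge1$ evolution steps, and errs independently with probability exactly $f$. The *long-run* total or maximum deviation is the $\limsup$ of its expectation as time tends to infinity. We take $n$ sufficiently large.

**Theorem 1.2.** *In the regular model, for every $\mathcal D$ with $\mathbb E\min(|s|,n-1)^2\ge1$, the long-run total deviation of Naïve Sort is*
$$\Theta\big(n\cdot\min\{n,\ b\sigma^2/\varepsilon\}\big),$$
*with absolute implied constants. If $|s|=1$ always and $b/\varepsilon\le n/\log^2n$, its long-run maximum deviation is $\Theta((b/\varepsilon)\log n)$.*

Thus, for fixed $\mathcal D$, $b$ and $\varepsilon$, Naïve Sort has linear long-run total deviation *if and only if* $\mathcal D$ has finite second moment. The next theorem shows that Naïve Sort is not optimal for growing $b$, and that widening its range is enough to make it so.

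**Theorem 1.3.** *Fix a distribution $\mathcal D$ with finite second moment and $\mathbb P[s\ne0]>0$. In the regular model, the least long-run total deviation achievable by any algorithm is*
$$\Theta\big(n\cdot\min\{n,\ \sqrt b/\varepsilon\}\big),$$
*with implied constants depending only on $\mathcal D$. It is attained by $k$-Naïve Sort with $k=\min\{\lceil\sqrt b\rceil,n-1\}$.*

We do not determine the least *maximum* deviation achievable by arbitrary algorithms. Under exponential tails, our upper bound for it is $O((\sqrt b/\varepsilon)\log n)$.

**Technical Overview.** We keep two ideas of [GKL24]. Sorting and evolution are analyzed separately through an auxiliary process, and time is cut into phases that get shorter towards the present. We replace their lists with gaps and their target permutations.

In each phase we run a copy of the list that receives the same sorting operations but does not evolve. Applying the same operation to two lists cannot increase a submodular distance between them, even when comparisons are noisy. The distance between the list and its copy is therefore controlled by the random motion of a single rank. The copy itself can be analyzed through 0/1 words. For these we use an exponential potential of the height function, whose drift is dominated by a discrete heat operator.

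The main difficulty is to combine the phases. The natural estimates lose a constant factor per phase, which a second moment assumption cannot absorb. We introduce a measure $\Gamma_r$ of the disorder beyond distance $r$, and show that $\Gamma_r$ after a phase is at most $\Gamma_{2r}$ before it, plus an additive error. The coefficient is exactly one, so the errors add up over dyadic scales. All parts of Theorem 1.1 follow from this inequality.

**Other Related Work.** For static data, noisy Naïve Sort is the biased card shuffle of Benjamini, Berger, Hoffman and Mossel [BBHM05]. Noisy $k$-Naïve Sort on static data was studied by Gavenčiak, Geissmann and Lengler [GGL19]. In stationarity, they proved lower bounds of $\Omega(fkn)$ on the expected total deviation and $\Omega(fk^2n)$ on the expected sum of squared deviations, and asked whether these are tight. Our case $b=0$ shows that they are, for each fixed $f\in(0,1/2)$ (Remark 3.6).

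Bierwirth, Doerr and Lengler [BDL26] use 0/1 words and shrinking scales to analyze bounded-range swaps on static data without noise. Alpay and Sarıoğlu [AS26] study cyclic comparison schedules for evolving orders with exact comparisons.

For $k=1$, our sorting potential is based on Gärtner's transform of the asymmetric exclusion process [Gär88]. Related potentials appear in [LL19, GSS23]. Our lower bounds use the cosine test function of Wilson [Wil04] and the mutual information method of [RZ16, XR17].

**Road Map.** Section 2 defines the model and proves the inequality that combines the phases. Section 3 analyzes the two potentials and bounds the maximum deviation. Section 4 bounds the total deviation, completing Theorem 1.1. Section 5 proves the lower bounds in Theorems 1.2 and 1.3.

## 2 Preliminaries

### 2.1 Basic Definitions

We write $[n]=\{1,\dots,n\}$ and $x^+=\max\{x,0\}$, and $\|Y\|_p=(\mathbb E|Y|^p)^{1/p}$ for a random variable $Y$. Logarithms are natural. The letters $c,C$ denote positive constants that may change from line to line. For a permutation $\pi$ of $[n]$, let
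$$\operatorname{tdev}(\pi)=\sum_i|\pi(i)-i|,\qquad \operatorname{mdev}(\pi)=\max_i|\pi(i)-i|.$$

### 2.2 Evolving Sorting with Noisy Comparisons

Let $\pi_t(i)$ be the true rank of the item at position $i$ after $t$ steps. There are two kinds of steps.

- *Mixing step.* Draw $j\in[n]$ uniformly and $s\sim\mathcal D$, independently of each other and of the past. The item of rank $j$ moves to the rank in $[n]$ closest to $j+s$. The items it passes shift by one rank in the opposite direction.
- *Sorting step.* Draw a pair of positions as in $k$-Naïve Sort. Its two entries end up in decreasing order with probability $f_t\le f$, and in increasing order otherwise. Here $f_t$ may depend on the pair and on the past.

Truncating $s$ to $[-(n-1),n-1]$ does not change the process, so we assume $|s|<n$. Then $\mathbb Es^2\le\sigma^2$. A mixing step changes the ranks by at most $2|s|$ in total.

As in [GKL24], the schedule of steps is fixed in advance. It starts with a sorting step. Let $b_i$ be the number of mixing steps between sorting steps $i$ and $i+1$. *Average rate at most $b$* means that any $n$ consecutive values $b_i$ sum to at most $bn$. An interval with $T$ sorting steps then contains at most $b(T+n)$ mixing steps.

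Under mixing steps, the rank of one item is a Markov chain $(X_h)$ on $[n]$, which we call the *rank chain*. Its transition matrix $P$ is doubly stochastic, since each step permutes the ranks. We write $\mathbb E_u$ and $\mathbb P_u$ for the chain started at $u$, and put $\operatorname{dr}(u)=\mathbb E_u[X_1-u]$.

**Lemma 2.1 (Rank Chain).**

(a) *If $F$ is nondecreasing, so is $PF$.*

(b) *If $\min\{u-1,n-u\}\ge a\ge0$, then $|\operatorname{dr}(u)|\le\frac1n\mathbb E(|s|-a)^+$.*

(c) *If $F$ is 1-Lipschitz, so is $PF$.*

(d) *If $F$ is nondecreasing with $F(0)=0$, then $\mathbb E_uF(|X_1-u|)\le\frac1n\mathbb E[F(|s|)+|s|F(1)]$. In particular, $\mathbb E_u(X_1-u)^2\le2\sigma^2/n$.*

*Proof.* Condition on $s>0$; negative $s$ is symmetric. The chain moves from $u$ to $\min\{u+s,n\}$ with probability $1/n$, and to $u-1$ with probability $\min\{s,u-1\}/n$. Otherwise it stays at $u$. This gives (d).

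It also shows that the conditional mean of $F(X_1)$ is $\frac1nF(\min\{u+s,n\})$, plus $\frac{n-1}n$ times a convex combination of $F(u-1)$ and $F(u)$. If $F$ is nondecreasing, both terms are nondecreasing in $u$. This gives (a).

The two signs of $s$ lead to the same formula for the drift, namely
$$\operatorname{dr}(u)=\tfrac1n\,\mathbb E\big[\min\{|s|,n-u\}-\min\{|s|,u-1\}\big].$$
This gives (b), and shows that $\operatorname{dr}$ is nonincreasing. For (c), apply (a) to the functions $u\mapsto u\pm F(u)$, to get
$$|PF(u+1)-PF(u)|\le1+\operatorname{dr}(u+1)-\operatorname{dr}(u)\le1.\qquad\square$$

Part (b) explains why $\mathcal D$ need not have mean zero: an item's own moves are balanced by the shifts it receives from other items.

### 2.3 Auxiliary Lists

We realize a sorting step as one of three *operations* on the chosen positions. With probability $f_t$ we swap the two entries, with probability $f_t$ we do nothing, and with probability $1-2f_t$ we sort them. This gives the correct law for $\pi_t$.

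The same operation can be applied to any list of numbers, and it commutes with applying a nondecreasing function to the entries. We include the operations in the history of the process.

A function $\phi$ is *submodular* if $\phi(u,w)+\phi(u',w')\le\phi(u,w')+\phi(u',w)$ whenever $u\le u'$ and $w\le w'$. Every convex function of $u-w$ is submodular.

**Lemma 2.2.** *If $\phi$ is submodular, applying the same operation to lists $u$ and $w$ does not increase $\sum_i\phi(u(i),w(i))$.*

*Proof.* Swapping and doing nothing preserve the multiset of pairs $(u(i),w(i))$. Sorting matches the two smaller entries with each other, and likewise the two larger ones. $\square$

Fix a constant $K\ge1$, to be chosen later, and set
$$\tau=\Big\lceil\frac{768Kn}{\varepsilon k}\Big\rceil,\qquad\alpha_0=\frac{\varepsilon}{8k}\ge\frac1{8B}.$$
The constants $c,C$ may depend on $K$. A *scale* is a multiple $r$ of 4 with $r\ge10^6KB$.

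**Definition 2.3 (Phase).** Consider a fixed interval of steps, with initial state $\pi^{\rm in}$ and final state $\pi^{\rm out}$. It is a *phase of scale $r$* if its number $T$ of sorting steps always satisfies
$$\tau\min\{r,\operatorname{mdev}(\pi^{\rm in})\}\le T\le3\tau r.$$

The number $m$ of mixing steps in a phase is at most $b(T+n)\le4b\tau r$. Hence
$$m\sigma^2/n\le v:=4000KBr,\qquad\text{and}\qquad r^2\ge64v.\tag{1}$$

Let $\zeta\in\{0,1\}^n$ have exactly $z$ zeros. We extend it by zeros at positions $\le0$ and by ones at positions $>n$. Define
$$\ell_\zeta(x)=\begin{cases}\#\{i\le x:\zeta(i)=1\},&x\le z,\\ \#\{i>x:\zeta(i)=0\},&x\ge z.\end{cases}$$
The two expressions agree at $x=z$.

**Definition 2.4 (Auxiliary Lists).** In a phase of scale $r$, the following lists undergo the same operations as $\pi_t$ and ignore all mixing steps.

- The *frozen copy* $w$ starts at $\pi^{\rm in}$.
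- For $z\in[n-1]$, let
$$H(z)=\max\big\{\#\{i\le z-8r:\pi^{\rm in}(i)>z\},\ \#\{i>z+8r:\pi^{\rm in}(i)\le z\}\big\}.$$
The *trimmed word* $\zeta^z$ starts as the word $\mathbf 1[\pi^{\rm in}>z]$, with its $H(z)$ leftmost ones and its $H(z)$ rightmost zeros flipped.

Evaluating these lists at the end of the phase, we define the *mixing error* and the *sorting error*
$$M=\sum_i\big(|\pi^{\rm out}(i)-w(i)|-r\big)^+,\qquad S=\sum_{z=1}^{n-1}\big(\ell_{\zeta^z}(z-r)+\ell_{\zeta^z}(z+r)\big).$$

The word $\mathbf 1[\pi^{\rm in}>z]$ has as many ones in $[1,z]$ as zeros in $(z,n]$, and this number is at least $H(z)$. So trimming is well defined and only corrects misplaced letters. Thus $\zeta^z$ has $z$ zeros, and at the start of the phase
$$\ell_{\zeta^z}(x)=0\quad\text{whenever }|x-z|\ge R:=\min\{8r,\operatorname{mdev}(\pi^{\rm in})\}.\tag{2}$$

### 2.4 Combining the Phases

For $y\in\mathbb Z$, let
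$$G_r^+(\pi,y)=\#\{i\le y-3r:\pi(i)>y-r\},\qquad G_r^-(\pi,y)=\#\{i>y+3r:\pi(i)\le y+r\}.$$
Put $G_r=\max\{G_r^+,G_r^-\}$ and $\Gamma_r(\pi)=\sum_{y\in\mathbb Z}G_r(\pi,y)$.

Position $i$ is counted in $G^+_r$ for $(\pi(i)-i-2r)^+$ values of $y$, and in $G_r^-$ for $(i-\pi(i)-2r)^+$ values. Therefore
$$\Gamma_r(\pi)\le\sum_i\big(|\pi(i)-i|-2r\big)^+\le2\Gamma_r(\pi).\tag{3}$$

**Lemma 2.5 (One Phase).** *In a phase of scale $r$,*
$$\Gamma_r(\pi^{\rm out})\le\Gamma_{2r}(\pi^{\rm in})+M+S.$$

*Proof.* Fix $y$. For both thresholds $z=y\pm2r$, when they lie in $[n-1]$, we have
$$H(z)\le G_{2r}(\pi^{\rm in},y).\tag{4}$$
Indeed, $i\le z-8r$ and $\pi^{\rm in}(i)>z$ imply $i\le y-6r$ and $\pi^{\rm in}(i)>y-2r$. So the first count in $H(z)$ is at most $G^+_{2r}(\pi^{\rm in},y)$. Symmetrically, the second is at most $G^-_{2r}(\pi^{\rm in},y)$.

Initially the word $\mathbf 1[w>z]$ exceeds $\zeta^z$ in $H(z)$ positions, and is smaller in $H(z)$ positions. By Lemma 2.2, neither number ever increases.

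Now take $z=y-2r$. A position counted by $G_r^+(\pi^{\rm out},y)$ satisfies $i\le z-r$. Separating the cases $w(i)>z$ and $w(i)\le z$ gives
$$G_r^+(\pi^{\rm out},y)\le H(z)+\ell_{\zeta^z}(z-r)+\#\{i:w(i)\le y-2r,\ \pi^{\rm out}(i)>y-r\}.$$
Similarly, with $z'=y+2r$,
$$G_r^-(\pi^{\rm out},y)\le H(z')+\ell_{\zeta^{z'}}(z'+r)+\#\{i:w(i)>y+2r,\ \pi^{\rm out}(i)\le y+r\}.$$
If a threshold lies outside $[n-1]$, the corresponding case is empty, and the first two terms are read as zero.

Take the maximum of these two bounds, apply (4), and sum over $y$. The middle terms sum to $S$ and the last terms sum to $M$. $\square$

**Lemma 2.6 (All Phases).** *Let $r_0$ be a scale and $r_j=2^jr_0$. Suppose the first $t$ steps contain $T^*\ge\tau\Delta$ sorting steps, where $\Delta=\operatorname{mdev}(\pi_0)$. Then they split into consecutive phases of scales $r_J,\dots,r_0$, whose errors satisfy*
$$\sum_i\big(|\pi_t(i)-i|-2r_0\big)^+\le2\sum_{j=0}^J(M_j+S_j).\tag{5}$$

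*Proof.* Let $J\ge0$ be least with $T^*<\tau(r_0+\dots+r_{J+1})$. Going backwards from step $t$, give exactly $\tau r_j$ sorting steps to phase $j$, for each $j<J$. Give all remaining steps to phase $J$.

Phase $J$ has fewer than $3\tau r_J$ sorting steps. It has at least $\tau r_J$ if $J\ge1$, and at least $\tau\Delta$ if $J=0$. So each interval is a phase.

Also $\Delta\le T^*/\tau<4r_J$, so $\Gamma_{2r_J}(\pi_0)=0$ by (3). Iterating Lemma 2.5 and applying (3) again gives (5). $\square$

## 3 Bounds on the Maximum Deviation

In Sections 3.1 and 3.2 we bound the sorting error and the mixing error of one phase. In Section 3.3 we insert these bounds into (5).

### 3.1 Analysis of the Sorting Potential $\Phi$

For a word $\zeta$ with $z$ zeros, define its *height*
$$g(x)=\#\{i\le x:\zeta(i)=1\}+\#\{i>x:\zeta(i)=0\}=|x-z|+2\ell_\zeta(x).$$
Then $g(x)-g(x-1)=2\zeta(x)-1$. Changing the letters at positions $i<j$ from $10$ to $01$ lowers $g$ by 2 on $[i,j)$, and leaves it unchanged elsewhere. Our potential is the finite sum
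$$\Phi_\alpha(\zeta)=\sum_{x\in\mathbb Z}\big(e^{\alpha g(x)}-e^{\alpha|x-z|}\big).$$

**Lemma 3.1 (Drift Inequality).** *For $0<\alpha\le\alpha_0$ there is $\gamma\in[\alpha^2k^2/(6n),1)$, depending only on $\alpha,k,n$, such that the following holds. If a sorting step takes $\zeta$ to $\zeta'$, then, conditionally on the past,*
$$\mathbb E\,\Phi_\alpha(\zeta')\le(1-\gamma)\Phi_\alpha(\zeta)+3\gamma/\alpha.$$

*Proof.* Put $\theta=\alpha k\le\varepsilon/8$ and $Z(x)=e^{\alpha g(x)}$, and let $Z'$ be the same function for $\zeta'$. Let $N\in[k,nk]$ be the number of pairs the algorithm can choose. Define the linear operator
$$\mathcal LZ(x)=\sum_{d=1}^k\Big(\frac{Z(x+d)+Z(x-d)}2-\cosh(\alpha d)Z(x)\Big).$$
We first prove that, for every $x$,
$$N\cdot\mathbb E[Z'(x)-Z(x)]\le\mathcal LZ(x).\tag{6}$$

Among the pairs $(i,i+d)$ with $i\le x<i+d$ in the extended word, let $A_d$ count those reading $10$ and $A'_d$ those reading $01$. Put $A=\sum_{d\le k}A_d$ and $A'=\sum_{d\le k}A'_d$. Every pair reading $10$ lies inside $[n]$. Hence
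$$\begin{aligned}\frac{N\cdot\mathbb E[Z'(x)-Z(x)]}{Z(x)}&\le f(e^{2\alpha}-1)A'-(1-f)(1-e^{-2\alpha})A\\&\le\alpha\big[(1-\varepsilon+2\alpha)A'-(1+\varepsilon-2\alpha)A\big]\\&\le\alpha\big[(1-3\theta)A'-(1+3\theta)A\big].\end{aligned}\tag{7}$$

Next, let $p_d$ and $p'_d$ count the ones in $(x,x+d]$ and $(x-d,x]$, respectively. Then $p_d-p_d'=A'_d-A_d$, and
$$Z(x+d)/Z(x)=e^{\alpha(2p_d-d)},\qquad Z(x-d)/Z(x)=e^{\alpha(d-2p'_d)}.$$
On $[0,d]$, the functions $p\mapsto e^{\pm\alpha(2p-d)}$ have second derivative at most $4\alpha^2e^\theta$. So they lie below their chords by at most $2\alpha^2e^\theta p(d-p)$. It follows that
$$\frac{\mathcal LZ(x)}{Z(x)}\ge\sum_{d=1}^k\frac{\sinh(\alpha d)}d(A_d'-A_d)-\alpha^2e^\theta\sum_{d=1}^k\big[p_d(d-p_d)+p'_d(d-p'_d)\big].$$

The sum $\sum_dp'_d(d-p'_d)$ equals the number of triples $i<i'\le x<j\le i+k$ with $\zeta(i)\ne\zeta(i')$. In each such triple, one of $(i,j)$ and $(i',j)$ is counted by $A+A'$. Each pair arises in this way from at most $k$ triples. So this sum is at most $k(A+A')$, and by symmetry so is $\sum_dp_d(d-p_d)$.

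Using $\alpha\le\sinh(\alpha d)/d\le\alpha(1+\theta^2)$ and $\theta^2+2\theta e^\theta\le3\theta$, we conclude that $\mathcal LZ(x)/Z(x)$ is at least the last line of (7). This proves (6).

Finally, we sum (6) over $x$. Put $Z^*(x)=e^{\alpha|x-z|}$ and
$$\kappa=\sum_{d=1}^k(\cosh(\alpha d)-1)\ge\frac{\alpha^2}2\sum_{d=1}^kd^2\ge\frac{\alpha^2k^3}6.$$
Since $Z-Z^*$ has finite support, $\sum_x\mathcal L(Z-Z^*)(x)=-\kappa\Phi_\alpha(\zeta)$. A direct computation gives
$$\sum_x\mathcal LZ^*(x)=\sum_{d=1}^k\sum_{|u|<d}\sinh\big(\alpha(d-|u|)\big)\le(1+\theta^2)\alpha\sum_{d=1}^kd^2\le\frac{3\kappa}\alpha.$$
The lemma follows with $\gamma=\kappa/N\le\cosh\theta-1<1$. $\square$

Fix a phase of scale $r$. Let $W_h(\alpha)$ be the value of $\sum_z\Phi_\alpha(\zeta^z)$ after $h$ of its $T$ sorting steps.

**Lemma 3.2 (Sorting Error).** *For $\alpha\in[\alpha_0/K,\alpha_0]$, with $\gamma$ as in Lemma 3.1:*

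(a) *$\mathbb EW_h(\alpha)\le3ne^{16\alpha r}/\alpha$ for every $h$;*

(b) *$(1-\gamma)^TW_0(\alpha)\le3n/\alpha$;*

(c) *$S\le e^{-\alpha r}W_T(\alpha)$.*

*Consequently, $\mathbb ES\le6ne^{-\alpha_0r}/\alpha_0\le48nBe^{-r/(8B)}$.*

*Proof.* By (2), initially $g(x)=|x-z|$ for $|x-z|\ge R$. Since $g$ is 1-Lipschitz, $g(x)\le2R-|x-z|$ for the other $x$. Hence $W_0(\alpha)\le3ne^{2\alpha R}/\alpha$.

Lemma 3.1 and $R\le8r$ now give (a). For (b), note that $T\ge\tau R/8\ge12nR/(\alpha k^2)$, so $\gamma T\ge2\alpha R$.

For (c), observe that $\ell_\zeta(z\pm u)\ge\ell_\zeta(z\pm r)$ for $1\le u\le r$. Therefore
$$\Phi_\alpha(\zeta)\ge\big(\ell_\zeta(z-r)+\ell_\zeta(z+r)\big)\sum_{u=1}^r2\alpha e^{\alpha u}.$$
The last sum is at least $2(e^{\alpha r}-1)\ge e^{\alpha r}$, because $\alpha r\ge1$.

Finally, Lemma 3.1 and (b) give $\mathbb EW_T(\alpha_0)\le6n/\alpha_0$, and we apply (c). $\square$

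### 3.2 Analysis of the Mixing Potential $\Psi$

Fix a phase of scale $r$ with $m$ mixing steps. Define
$$\psi_h(u,y)=\mathbb E_u\big(|X_h-y|-r\big)^+,\qquad\mu=\sum_{u=1}^n\psi_m(u,u).$$
At a time $t$ when $h$ mixing steps of the phase remain, let
$$\Psi_t=\sum_i\psi_h(\pi_t(i),w_t(i)).$$

**Lemma 3.3.** *We have $M\le\mu+\sum_t\xi_t$, where $t$ ranges over the mixing steps of the phase. The $\xi_t$ are martingale differences with $\|\xi_t\|_p\le4\|s\|_p$ for all $p\ge1$. In particular, $\mathbb EM\le\mu$.*

*Proof.* The potential starts at $\mu$ and ends at $M$.

For $y\le y'$, the function $\psi_0(\cdot,y)-\psi_0(\cdot,y')$ is nondecreasing. By Lemma 2.1(a), the same holds for every $\psi_h$. Thus $\psi_h$ is submodular, and by Lemma 2.2 no sorting step increases $\Psi$.

At a mixing step with $h$ mixing steps left after it, put
$$Y=\sum_i\big[\psi_h(\pi_t(i),w_t(i))-\psi_h(\pi_{t-1}(i),w_t(i))\big].$$
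Since $\psi_{h+1}(\cdot,y)=P\psi_h(\cdot,y)$, the increment of $\Psi$ is $\xi_t=Y-\mathbb E[Y\mid\text{past}]$. By Lemma 2.1(c), $\psi_h(\cdot,y)$ is 1-Lipschitz, so $|Y|\le2|s|$. $\square$

**Lemma 3.4 (Mixing Error).** (a) *For every $\mathcal D$,*
$$\mu\le CnB\Big(\frac Br+\frac1{\sigma^2}\,\mathbb E\min\Big\{\frac{s^4}{r^2},\ r|s|\Big\}\Big).$$
(b) *If $\mathbb Ee^{\lambda|s|}\le c_0$, then $\mu\le CnBe^{-cr/B}$, where $c,C$ depend also on $\lambda,c_0$.*

*Proof.* We have
$$\psi_m(u,u)\le4\sum_{a\ge r/4}\mathbb P_u[|X_m-u|\ge4a].\tag{8}$$
Fix an integer $a\ge r/4$, so that $a^2\ge4v$ by (1). We bound the upper tail; the lower tail is symmetric. We may assume $u+4a\le n$. By Lemma 2.1(a),
$$\mathbb P_u[X_m\ge u+4a]\le\mathbb P_{u+2a}[X_m\ge u+4a].$$

Start the chain at $u+2a$, and stop it when it leaves $[u+a,u+3a]$. Let $Y_1,\dots,Y_m$ be the increments of the stopped chain. It suffices to bound $\mathbb P[|\sum_hY_h|>a]$. By Lemma 2.1(b) and the inequality $(x-a)^+\le x^2/(4a)$,
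$$\big|\mathbb E[Y_h\mid\text{past}]\big|\le\frac{\sigma^2}{4an}.\tag{9}$$

*Part (a).* Let $\bar Y_h=Y_h\mathbf 1[|Y_h|\le a]$. By Lemma 2.1(d), the probability that some $Y_h$ differs from $\bar Y_h$ is at most $\frac mn\mathbb P[|s|>a]$. The same lemma and (9) give, conditionally on the past,
$$|\mathbb E\bar Y_h|\le\frac{2\sigma^2}{an},\qquad\mathbb E\bar Y_h^2\le\frac{2\sigma^2}n,\qquad\mathbb E\bar Y_h^4\le\frac{\mathbb E\min\{s^4,a^4\}+\sigma^2}n.$$
The conditional means sum to at most $2v/a\le a/2$ in absolute value. Apply Lemma A.1 with $p=4$ to the centered variables, and then Markov's inequality. Since $v\ge1$, we get
$$\mathbb P\Big[\Big|\sum_hY_h\Big|>a\Big]\le C\Big(\frac{v^2}{a^4}+\frac mn\,\mathbb E\min\Big\{\frac{s^4}{a^4},1\Big\}\Big).$$
Summing in (8) and using $m/n\le v/\sigma^2$ yields
$$\psi_m(u,u)\le C\Big(\frac{v^2}{r^3}+\frac v{\sigma^2}\,\mathbb E\min\Big\{\frac{s^4}{r^3},|s|\Big\}\Big).$$
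Substituting $v=4000KBr$ proves (a).

*Part (b).* Let $0<\theta\le\lambda/2$. Taylor's theorem, (9), and Lemma 2.1(d) with $F(x)=x^2e^{\lambda x/2}$ give
$$\mathbb E[e^{\pm\theta Y_h}\mid\text{past}]\le\exp\Big(\frac{\theta\sigma^2}{4an}+\frac{C\theta^2}n\Big).$$
Since $m/n\le v$, it follows that
$$\mathbb P\Big[\Big|\sum_hY_h\Big|>a\Big]\le2\exp\big(-\tfrac{15}{16}\theta a+C\theta^2v\big).$$
As $v\le16000KBa$, the choice $\theta=c/B$ with $c$ small makes this at most $2e^{-\theta a/2}$. Summing in (8) proves (b). $\square$

### 3.3 Proof of the Bound on Maximum Deviation

**Theorem 3.5.** *Take $K=1$, and assume $\mathbb Ee^{\lambda|s|}\le c_0$. If at least $\tau\Delta$ sorting steps occur by step $t$, then for every scale $r$,*
$$\mathbb P[\operatorname{mdev}(\pi_t)>2r]\le\mathbb E\sum_i\big(|\pi_t(i)-i|-2r\big)^+\le CnBe^{-cr/B}.\tag{10}$$

*Proof.* The first inequality holds because the sum is a nonnegative integer. For the second, take expectations in (5) with $r_0=r$. By Lemmas 3.2, 3.3 and 3.4(b), phase $j$ contributes at most $CnBe^{-c2^jr/B}$. Since $r\ge B$, these terms sum to the stated bound. $\square$

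Theorem 1.1 is trivial when $B>n$. When $B\le n$, its bound on the maximum deviation follows from (10) with $r=4\lceil CB\log n\rceil$ and $C$ large enough.

**Remark 3.6.** Integrating (10) over $r$ gives $\mathbb E\sum_i(\pi_t(i)-i)^2=O(nB^2)$. For $b=0$ and fixed $f\in(0,1/2)$ this is $O(nk^2)$. By Cauchy–Schwarz, the expected total deviation is then $O(nk)$. Both bounds match the lower bounds of [GGL19].

## 4 Bounds on the Total Deviation

We assume $B\le n$ throughout this section. The bound in expectation follows directly from (5). For the bounds in probability, we first show that the sorting errors are concentrated.

### 4.1 Concentration of the Sorting Error

As in [GKL24], we use the potential with two exponents. The larger one controls the increments of the smaller one.

**Lemma 4.1.** *Let $\eta>0$ be a constant and $K=8(16\eta+67)$. With probability $1-O(n^{-\eta})$, the phases of Lemma 2.6 satisfy $\sum_jS_j\le CnB$.*

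*Proof.* First consider the phases with $\alpha_0r_j>(\eta+4)\log n$. By Lemma 3.2 and $1/\alpha_0\le8n$, their sorting errors have total expectation $O(n^{-\eta})$. These errors are integers, so they all vanish with probability $1-O(n^{-\eta})$.

Now fix one of the $O(\log n)$ remaining phases, and put $\beta=\alpha_0/K$ and $p=K/2$. Consider its $h$-th sorting step. Let $L$ be the largest height of any $\zeta^z$ at a point $x$ with $\ell_{\zeta^z}(x)>0$, just before or just after this step. If there is no such point, let $L=0$.

Such a point contributes at least $(1-e^{-2\alpha_0})e^{\alpha_0g(x)}\ge\alpha_0e^{\alpha_0g(x)}$ to $\Phi_{\alpha_0}$. So Lemma 3.2(a) gives
$$\mathbb Ee^{\alpha_0L}\le1+\frac{\mathbb EW_{h-1}(\alpha_0)+\mathbb EW_h(\alpha_0)}{\alpha_0}\le Cn^{16\eta+67}.$$
Therefore $\|e^{2\beta L}\|_p=(\mathbb Ee^{\alpha_0L})^{2/K}\le Cn^{1/4}$.

Suppose the step changes the height of $\zeta^z$ at $x$. The larger of the two heights has $\ell_{\zeta^z}(x)>0$, so it is at most $L$, and $|x-z|\le L-2$. At most $k$ values of $x$ are affected, each for at most $2L$ values of $z$. Thus
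$$|W_h(\beta)-W_{h-1}(\beta)|\le2kL\cdot2\beta e^{\beta L}\le4ke^{2\beta L}.$$
Hence the martingale differences $\chi_h=W_h(\beta)-\mathbb E[W_h(\beta)\mid\text{past}]$ satisfy $\|\chi_h\|_p\le Ckn^{1/4}$.

Let $\gamma\ge\beta^2k^2/(6n)$ be given by Lemma 3.1 for the exponent $\beta$. That lemma and Lemma 3.2(b) give
$$W_T(\beta)\le\frac{6n}\beta+\sum_{h=1}^T(1-\gamma)^{T-h}\chi_h.$$
By Lemma A.1, the last sum has $p$-norm at most $Ckn^{1/4}\gamma^{-1/2}\le Cn^{3/4}/\beta$. So $W_T(\beta)\le7n/\beta$, except with probability $O(n^{-p/4})$.

Take a union bound over these phases, and apply Lemma 3.2(c). Since $\beta r_0\ge1$, with probability $1-O(n^{-\eta})$ we have
$$\sum_jS_j\le\frac{7n}\beta\sum_je^{-\beta r_j}\le CnB.\qquad\square$$

### 4.2 Proof of the Bounds on Total Deviation

*Proof of Theorem 1.1.* Let $r_0=O(B)$ be the smallest scale. By (5),
$$\operatorname{tdev}(\pi_t)\le2r_0n+2\sum_j(M_j+S_j).\tag{11}$$
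For each fixed $s$, splitting at $r_j=|s|$ into two geometric series gives
$$\sum_j\min\{s^4/r_j^2,\ r_j|s|\}\le4s^2.$$
So Lemma 3.4(a) yields
$$\sum_j\mu_j\le CnB.\tag{12}$$
Lemma 3.2 gives $\sum_j\mathbb ES_j\le CnB$. With $K=1$, this proves part 1.

For parts 2 and 3, choose $K$ as in Lemma 4.1, with $\eta=1$ for part 2. By (11) and Lemma 4.1, it remains to bound $\sum_jM_j$.

*Scales $r_j\le B\sqrt n$.* By (1), these phases contain at most $Cn^{3/2}B^2/\sigma^2$ mixing steps. By Lemma A.1, the sum of all their martingale differences from Lemma 3.3 has $p$-norm at most $C_p(\|s\|_p/\sigma)n^{3/4}B$. With (12), their mixing errors therefore sum to $O(nB)$, except with probability
$$O\big((\|s\|_p/\sigma)^p\,n^{-p/4}\big).$$
We take $p=2$ for part 2, and $p=4\eta+2$ for part 3.

*Scales $r_j>B\sqrt n$.* By Markov's inequality, their mixing errors sum to more than $nB$ with probability at most $\sum\mu_j/(nB)$, where the sum is over these scales. By Lemma 3.4(a), this is at most
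$$C\big(n^{-1/2}+\mathbb E\min\{s^4/n,\ s^2\}\big).$$
In part 2 this tends to zero, by dominated convergence. In part 3, Lemma 3.4(b) gives the bound $Ce^{-c\sqrt n}$ instead.

Together with Section 3.3, this proves the theorem. $\square$

## 5 Lower Bounds

In this section we work in the regular model, with $n$ sufficiently large. We first treat Naïve Sort, and then arbitrary algorithms.

### 5.1 Naïve Sort

**Lemma 5.1 (Total Deviation).** *If $\mathbb Es^2\ge1$, then Naïve Sort satisfies*
$$\limsup_{t\to\infty}\mathbb E\operatorname{tdev}(\pi_t)\ge10^{-4}\,n\min\{n,\ b\sigma^2/\varepsilon\}.$$

*Proof.* Let $\omega=\pi/n$, where $\pi=3.14\ldots$, and define
$$F(x)=\cos\big(\omega(x-\tfrac12)\big),\qquad Q_t=\sum_iF(i)F(\pi_t(i)).$$
Suppose that $\mathbb E\operatorname{tdev}(\pi_t)\le D\le10^{-4}n^2$ for all large $t$. We show that $D\ge10^{-4}nb\sigma^2/\varepsilon$. Since $\sum_iF(i)^2=n/2$ and $F$ is $\omega$-Lipschitz, we have $\mathbb EQ_t\ge n/2-\omega D\ge0$.

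*Sorting steps.* Swapping positions $i$ and $i+1$ changes $Q_t$ by
$$\delta_i=-\big(F(i)-F(i+1)\big)\big(F(\pi_t(i))-F(\pi_t(i+1))\big).$$
Summation by parts, with $F(0)=F(1)$ and $F(n+1)=F(n)$, gives $\sum_i\delta_i=-(2-2\cos\omega)Q_t$. This has nonpositive expectation.

A chosen pair is swapped with probability $f$ if it is in order, and $f+\varepsilon$ otherwise. In the second case,
$$\delta_i\le\omega^2\big(|\pi_t(i)-i|+|\pi_t(i+1)-i-1|\big).$$
So a sorting step raises $\mathbb EQ_t$ by at most $2\varepsilon\omega^2D/(n-1)$.

*Mixing steps.* The conditional expected change of $Q_t$ is
$$\sum_iF(i)\,(PF-F)(\pi_t(i))\le\sum_uF(u)\,(PF-F)(u)+\omega\operatorname{tdev}(\pi_t)\max_u|(PF-F)(u)|.$$
As $P$ is doubly stochastic, the first term on the right equals $-\frac12\sum_u\mathbb E_u(F(X_1)-F(u))^2$.

For $s>0$ and each of the at least $n/8$ integers $u\in[n/4+\frac12,n/2]$,
$$F(u)-F(\min\{u+s,n\})\ge\frac\omega{\sqrt2}\min\{s,n/4\}\ge\frac{\omega s}6.$$
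Given $s$, the chain makes this move with probability $1/n$. Negative $s$ is symmetric. So the first term is at most $-\omega^2\sigma^2/576$.

For the second term, put $a=\min\{u-1,n-u\}$. Then $|F'(u)|\le\omega^2(a+\frac12)$ and $(a+\frac12)(|s|-a)^+\le s^2$. Taylor's theorem and Lemma 2.1(b),(d) give $|(PF-F)(u)|\le2\omega^2\sigma^2/n$.

So a mixing step lowers $\mathbb EQ_t$ by at least
$$\omega^2\sigma^2\big(\tfrac1{576}-2\omega D/n\big)\ge10^{-3}\omega^2\sigma^2.$$
There are $b$ mixing steps per sorting step, and $Q_t$ is bounded. Hence $2\varepsilon D/(n-1)\ge10^{-3}b\sigma^2$, as required. $\square$

**Lemma 5.2 (Maximum Deviation).** *If $|s|=1$ always and $L:=b/\varepsilon\le n/\log^2n$, then Naïve Sort satisfies*
$$\limsup_{t\to\infty}\mathbb E\operatorname{mdev}(\pi_t)\ge cL\log n.$$

*Proof.* Away from $1$ and $n$, the rank chain is a random walk with steps $\pm1$, each of probability $1/n$. On $\mathbb Z$, this walk climbs at least $10L$ in $\lceil L^2n\rceil$ steps with probability at least an absolute constant $p_0>0$. This follows from the Berry–Esseen theorem for large $L$, and from Poisson approximation for bounded $L$.

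Put $h=\lfloor\delta\log n\rfloor$, where the constant $\delta\le1$ is small enough that $p_0^h\ge2n^{-1/4}$. Put $y=hL$ and $m=h\lceil L^2n\rceil$. By Bernstein's maximal inequality, the walk travels distance $n/4$ within $m$ steps with probability $n^{-\omega(1)}$. So $\mathbb P_u[X_m-u\ge10y]\ge n^{-1/4}$ for all $u\in[n/3,2n/3]$.

Condition on the state at any time $t$, and let $t'$ be the time of the $m$-th mixing step after it. Let $R(x)$ and $R'(x)$ be the ranks of item $x$ at times $t$ and $t'$. Define
$$Y=\sum_{x:\,R(x)\in[n/3,2n/3]}\big(|R'(x)-R(x)|-9y\big)^+.$$
Then $\mathbb EY\ge n^{3/4}y/4$. By Lemma 2.1(c), as in Lemma 3.3, the Doob martingale of $Y$ has increments bounded by 4. Hence $\operatorname{Var}Y\le16m\le32ny^2$. By Chebyshev's inequality, $Y>0$ with probability $1-o(1)$.

Suppose $\operatorname{mdev}(\pi_t)\le y$. Condition further on mixing steps for which $Y>0$, and fix an item $x$ that contributes to $Y$. Its position starts at distance at least $n/4$ from both ends of the list.

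Away from the ends, a sorting step moves $x$ in each direction with probability between $f/(n-1)$ and $(1-f)/(n-1)$. There are at most $m/b+1\le2(n-1)hL^2/b$ sorting steps. So the conditional means of its moves total at most $2y$ in absolute value, and their conditional variances total at most $4y^2/h$.

By Kolmogorov's inequality, with probability at least $1-4/h$ the position of $x$ stays within $3y=o(n)$ of its start. In that case $\operatorname{mdev}(\pi_{t'})\ge9y-3y-y=5y$.

Therefore $\mathbb E\operatorname{mdev}(\pi_t)+\mathbb E\operatorname{mdev}(\pi_{t'})\ge(1-o(1))y$ for every $t$. $\square$

Theorem 1.2 follows from these two lemmas, Theorem 1.1 with $k=\eta=1$, and the trivial bounds $\operatorname{tdev}\le n^2$ and $\operatorname{mdev}\le n$.

### 5.2 Arbitrary Algorithms

An algorithm may now be adaptive and randomized. It may compare any two items and rearrange its list freely.

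**Lemma 5.3.** *Fix $\mathcal D$ with finite second moment and $q:=\mathbb P[s\neq0]>0$. There is $c=c(\mathcal D)>0$ such that, for every algorithm and all sufficiently large $t$,*
$$\mathbb E\operatorname{tdev}(\pi_t)\ge c\,n\min\{n,\ \sqrt b/\varepsilon\}.$$

*Proof.* Consider the shortest interval ending at step $t$ that contains $m$ mixing steps, with $m$ chosen below. Let $(j_h,s_h)_{h\le m}$ be these steps. The interval contains $T\le m/b+1$ comparisons, with answers $\mathsf A\in\{0,1\}^T$.

Let $R_0(x)$ and $R_m(x)$ be the initial and final ranks of item $x$, and let $\hat R(x)$ be its final position in the list. Condition on the history before the interval and on the random bits of the algorithm. Then $R_0$ is fixed and $\hat R$ is a function of $\mathsf A$. Put
$$D=\mathbb E\sum_x|R_m(x)-\hat R(x)|.$$

*Step 1: the bound when $b/\varepsilon^2$ is large.* Take $m=\lfloor\delta n\min\{b/\varepsilon^2,n^2\}\rfloor$ for a small constant $\delta$, and put $\rho=m/n$. Then $\varepsilon^2T\le2\delta n$. In this step we assume $q\rho\ge1$, which holds once $b/\varepsilon^2$ exceeds a constant.

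For an item $x$ of current rank $u$, define
$$U_h(x)=\begin{cases}s_h,&\text{if }u=j_h,\\-\operatorname{sgn}(s_h),&\text{if }u\equiv j_h+l\operatorname{sgn}(s_h)\pmod n\text{ for some }1\le l\le|s_h|,\\0,&\text{otherwise.}\end{cases}$$
Let $U(x)=\sum_hU_h(x)$. Given $s_h$ and the past, $U_h(x)$ has mean zero and a law that does not depend on $u$. Also $\sum_x|U_h(x)|=2|s_h|$.

The $U_h(x)$ are the true rank changes unless $j_h+s_h\notin[n]$, which has conditional probability $|s_h|/n$. Hence
$$\mathbb E\sum_x|R_m(x)-R_0(x)-U(x)|\le4\sigma^2\rho.\tag{13}$$

For fixed $x$, the $U_h(x)$ are i.i.d. integers of mean zero. The number $V$ of nonzero ones is binomial, with mean at least $q\rho\ge1$. By Hölder's inequality,
$$\mathbb E\sqrt V\ge(\mathbb EV)^{3/2}/(\mathbb EV^2)^{1/2}\ge\sqrt{q\rho/2}.$$
So Lemma A.2 gives, with an absolute constant $c_1>0$,
$$\mathbb E\sum_x|U(x)|\ge c_1n\sqrt{q\rho}.\tag{14}$$

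Let $a(x)\in\{\pm1\}$ be a sign of $\hat U(x)=\hat R(x)-R_0(x)$. Then
$$|U(x)|\le a(x)U(x)+2|U(x)-\hat U(x)|.\tag{15}$$
We now show that these signs carry little information about $U$. Condition on $(s_h)$, and write $\mathsf J=(j_h)$. Given $\mathsf J$ and the earlier answers, each answer has entropy $H_2(f)$, where $H_2$ is the binary entropy function. So
$$I(\mathsf J;\mathsf A)\le T(\log2-H_2(f))\le\varepsilon^2T.$$
For every *fixed* sign vector $a'$ and every $\theta>0$, Hoeffding's lemma, applied step by step, gives
$$\mathbb E\exp\Big(\theta\sum_xa'(x)U(x)\Big)\le\exp\Big(2\theta^2\sum_hs_h^2\Big).$$
Apply Lemma A.3 and then average over $(s_h)$. This yields
$$\theta\,\mathbb E\sum_xa(x)U(x)\le\varepsilon^2T+2\theta^2m\sigma^2.$$
Optimizing $\theta$, we get $\mathbb E\sum_xa(x)U(x)\le4\sigma n\sqrt{\delta\rho}$. Together with (13)–(15),
$$2D\ge c_1n\sqrt{q\rho}-4\sigma n\sqrt{\delta\rho}-8\sigma^2\rho.$$
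Since $\rho\le n\sqrt{\delta\rho}$, a small enough $\delta=\delta(\mathcal D)$ gives $D\ge c_1n\sqrt{q\rho}/4$. This is the required bound.

*Step 2: the bound $D\ge cn$ for all $b$ and $\varepsilon$.* This covers the remaining case, in which $b/\varepsilon^2$ is bounded. For adjacent swaps, a linear lower bound is due to [AKMU11].

Take $m=\lfloor\delta n\rfloor$ for a new small constant $\delta$. Let $\Pi_h$ be the permutation of ranks produced by the first $h$ mixing steps of the interval. In expectation it moves at most $2\sigma\delta n$ ranks. Thus an independent uniform $j$ has $\Pi_h(j)\ne j$ with probability at most $2\sigma\delta$.

On the other hand, $\Pi_h(j_h)\ne j_h$ whenever $\Pi_{h-1}(j_h)=j_h$, $s_h\ne0$ and $1<j_h<n$. This has probability at least $q-2\sigma\delta-2/n\ge q/2$.

Write $\mathsf H$ for entropy, and apply Lemma A.3 with $\varphi(j,\Pi)=\mathbf 1[\Pi(j)\ne j]\log\frac1{2\sigma\delta}$. For small $\delta$,
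$$\mathsf H(\Pi_h)-\mathsf H(\Pi_{h-1})=I\big((j_h,s_h);\Pi_h\big)\ge I(j_h;\Pi_h)\ge\frac q2\log\frac1{2\sigma\delta}-\log2\ge2.$$
So $\mathsf H(R_m)\ge2m$.

By Gibbs' inequality, every integer random variable $Z$ satisfies, for $\kappa\ge1$,
$$\mathsf H(Z)\le\kappa\,\mathbb E|Z|+\log\sum_{z\in\mathbb Z}e^{-\kappa|z|}\le\kappa\,\mathbb E|Z|+4e^{-\kappa}.$$
The ranks $R_m$ are determined by $\mathsf A$ and the $n$ differences $R_m(x)-\hat R(x)$. Hence
$$2m\le(m+1)\log2+\kappa D+4ne^{-\kappa}.$$
Choosing $\kappa=\log(8/\delta)$ gives $D\ge\delta n/(4\kappa)$. $\square$

Theorem 1.3 follows from Lemma 5.3 and part 1 of Theorem 1.1. Indeed, if $\sqrt b\le n-1$, then $k=\lceil\sqrt b\rceil$ gives $B=O(\sqrt b/\varepsilon)$. Otherwise the trivial bound $n^2$ suffices.

## Appendix: Tools

**Lemma A.1 (Burkholder–Rosenthal [Bur73]).** *For $p\ge2$ there is a constant $C_p$ such that all martingale differences $\xi_1,\dots,\xi_m$ satisfy*
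$$\mathbb E\Big|\sum_h\xi_h\Big|^p\le C_p\Big(\mathbb E\Big[\Big(\sum_h\mathbb E[\xi_h^2\mid\mathcal F_{h-1}]\Big)^{p/2}\Big]+\sum_h\mathbb E|\xi_h|^p\Big).$$
*In particular, by the inequalities of Minkowski and Jensen,*
$$\Big\|\sum_h\xi_h\Big\|_p\le C'_p\Big(\sum_h\|\xi_h\|_p^2\Big)^{1/2}.$$

**Lemma A.2 (Marcinkiewicz–Zygmund; see [CT97]).** *There is an absolute constant $c>0$ such that independent random variables $\xi_1,\dots,\xi_m$ of mean zero satisfy*
$$\mathbb E\Big|\sum_h\xi_h\Big|\ge c\,\mathbb E\Big[\Big(\sum_h\xi_h^2\Big)^{1/2}\Big].$$

**Lemma A.3 (Donsker–Varadhan; see [XR17]).** *Let $X,Y$ be random variables with finite ranges. Let $Y'$ have the law of $Y$ and be independent of $X$. Then for every real function $\varphi$,*
$$\mathbb E\,\varphi(X,Y)\le I(X;Y)+\log\mathbb E\,e^{\varphi(X,Y')}.$$
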